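\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ini}{\mathrm{in}}

\title{On uniqueness and global stability of steady states\\ of the Vlasov-Nordstr\"om-Fokker-Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The three dimensional Vlasov-Nordstr\"om-Fokker-Planck system with a confining potential is considered. At inverse temperature $\gamma=1$, steady states were known to exist for all masses and to be unique for small mass. In the first part of the paper it is shown that the steady state is unique for every mass and every confining potential if and only if $\gamma\leq\gamma_*$, where $\gamma_*\approx 7.295$ is given explicitly in terms of Bessel functions. For each $\gamma>\gamma_*$ there are a potential and a mass with at least three steady states, two of which minimize the entropy functional. Every potential that is bounded below exhibits this phenomenon at low temperature. In the second part, global renormalized solutions are constructed for large data of finite entropy. In the whole range $\gamma\leq\gamma_*$ the steady state is proved to be stable and to attract every such solution of the same mass.
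\end{abstract}

\section{Introduction}

The Vlasov-Nordstr\"om-Fokker-Planck (VNFP) system describes relativistic particles that are in contact with a heat bath and attract each other through a scalar gravitational field. It was introduced by Alc\'antara F\'elix and Calogero in~\cite{AC}. The unknowns are the distribution function $f(t,x,p)\geq0$ and the field $\phi(t,x)$, where $x,p\in\R^3$, and the equations are
\begin{subequations}\label{vnfp}
\begin{align}
&\partial_tf+\nabla_pH\cdot\nabla_xf-\nabla_xH\cdot\nabla_pf=\nabla_p\cdot\big(\Lambda\nabla_pf+\gamma e^{2\phi}pf\big),\label{fp}\\
&\Box\phi:=\partial_t^2\phi-\Delta_x\phi=-\mu,\qquad \mu=e^{2\phi}\int_{\R^3}\frac{f}{E}\dd p,\label{wave}
\end{align}
\end{subequations}
where
\[
E=\sqrt{e^{2\phi}+|p|^2},\qquad H=E+V(x),\qquad \Lambda=\frac{e^{4\phi}I+e^{2\phi}p\otimes p}{E}.
\]
The constant $\gamma>0$ is the ratio of friction to diffusion, that is, the inverse temperature of the bath. It is set equal to one in~\cite{AC}. As in that paper, our standing assumption on the external potential is only
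\begin{equation}\label{V}
V\in C^1(\R^3),\qquad w:=e^{-\gamma V}\in L^1(\R^3).
\end{equation}

The main theorem of~\cite[Sec.~5.3]{AC} states that, for every mass $M>0$, the entropy functional has a minimizer, which is a steady state. Uniqueness is obtained there for small $M$, and the time dependent problem is treated formally. Later works concern solutions of infinite mass without confinement: spatially homogeneous solutions without friction~\cite{ACP}, their small perturbations~\cite{CLY}, and solutions near a homogeneous equilibrium with a background source~\cite{DLY}. To our knowledge, the uniqueness of the confined steady states for large mass, and their stability for any mass, have remained open. For non-relativistic Vlasov-Fokker-Planck equations, uniqueness criteria typically restrict the attractive part of the interaction~\cite{GH}, and phase transitions may occur otherwise~\cite{DT}.

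Our main result is that uniqueness for \emph{all} masses and \emph{all} potentials holds exactly when
\begin{equation}\label{gstar}
\gamma\leq\gamma_*:=\inf\big\{z\,e^{1/\kappa(z)}:\ z>0,\ \kappa(z)>0\big\},\qquad \kappa(z)=\frac{zK_0(z)}{K_1(z)}-2,
\end{equation}
where $K_\nu$ are the modified Bessel functions of the second kind. We prove that $4\sqrt e\leq\gamma_*\leq\frac92\sqrt e$; numerically $\gamma_*\approx7.295$. In particular, the steady state of~\cite{AC} is always unique. After some preparation in Section~\ref{basic}, we prove uniqueness in Theorem~\ref{unique} and the sharpness of~\eqref{gstar} in Theorem~\ref{multi}. The uniqueness proof adapts the comparison method of Brezis-Oswald~\cite{BO} and Brezis-Kamin~\cite{BK} to a non-local equation. Multiplicity in the absence of their monotonicity condition is familiar for local problems such as the perturbed Gelfand equation~\cite{KLO}. Here the mass constraint has a stabilizing effect, which we remove by storing most of the mass in a dilute cloud.

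Section~\ref{dynamics} deals with the evolution problem. Theorem~\ref{exist} provides global renormalized solutions for data of any size. Theorem~\ref{conv} shows that, for every $\gamma$, all such solutions approach the set of steady states. For $\gamma\leq\gamma_*$ the steady state is therefore globally attracting, and it is also stable. We follow the strategy of Bouchut and Dolbeault~\cite{BD} for the Vlasov-Poisson-Fokker-Planck system. The additional difficulties are that the field equation is hyperbolic, that the particle velocity depends on a field of class $H^1_{\rm loc}$ only, and that the diffusion degenerates as $\phi\to-\infty$. We do not obtain a rate of convergence, nor uniqueness for the Cauchy problem. The compactness tools and the construction of solutions are given in two appendices.

\section{Basic properties of steady states}\label{basic}

Let $D^1=\{u\in L^6(\R^3):\nabla u\in L^2\}$, with norm $\|\nabla u\|_{L^2}$. The space $C_c^\infty$ is dense in $D^1$, and weak convergence in $D^1$ implies strong convergence in $L^q_{\rm loc}$ for $q<6$. We denote by $N$ the convolution with $1/(4\pi|x|)$.

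\subsection{The elliptic equation}
For $s\in\R$ put $z=\gamma e^{-s}$ and
\begin{equation}\label{Z}
Z(s)=\int_{\R^3}e^{-\gamma\sqrt{e^{-2s}+|p|^2}}\dd p=e^{-3s}\int_{\R^3}e^{-z\sqrt{1+|q|^2}}\dd q=\frac{4\pi}{\gamma^3}z^2K_2(z).
\end{equation}
From $(z^\nu K_\nu)'=-z^\nu K_{\nu-1}$ we get
\begin{equation}\label{Zder}
Z'(s)=\frac{4\pi}{\gamma^3}z^3K_1(z)>0,\qquad Z''(s)=\kappa(z)Z'(s).
\end{equation}
The functions $Z$, $Z'$, $Z''$ and $sZ'(s)$ are bounded. Differentiating the first integral in~\eqref{Z} shows that $Z'\leq\gamma Z$ on $[0,\infty)$.

Given $M>0$ and $\phi=-u\in D^1$, let
\[
\Theta(u)=\int_{\R^3}wZ(u)\dd x,\qquad f_\phi=\frac{M}{\Theta(u)}e^{-\gamma H}.
\]
As in~\cite{AC}, a \emph{steady state} of mass $M$ is a pair $(f_\phi,\phi)$ that solves~\eqref{wave}. (Theorem~\ref{conv} implies that there are no other time independent renormalized solutions.) Equivalently, $u\in D^1$ is a distributional solution of
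\begin{equation}\label{ell}
-\Delta u=\lambda\,wZ'(u),\qquad\lambda=\frac{M}{\gamma\,\Theta(u)}.
\end{equation}
This class contains every continuous solution that tends to zero at infinity. Indeed, such a solution is non-negative by the maximum principle, and testing with $(u-\varepsilon)^+$ gives $\|\nabla(u-\varepsilon)^+\|_{L^2}^2\leq\lambda\|w\|_{L^1}\sup_s sZ'(s)$ for all $\varepsilon>0$.

\begin{lemma}\label{potential}
Let $u\in D^1$ solve~\eqref{ell} and let $\mu=\lambda wZ'(u)$. Then $u=N\mu$ is positive and $C^1$. For every $\eta\in D^1$ we have $\mu\eta\in L^1$ and $\int\nabla u\cdot\nabla\eta=\int\mu\eta$.
\end{lemma}
\begin{proof}
We have $0<\mu\in L^1\cap L^\infty_{\rm loc}$, so $N\mu$ is positive, of class $C^1$, and in $L^1+L^6$. The harmonic function $u-N\mu\in L^1+L^6$ vanishes by the mean value property. For $\eta\in C^\infty_c$, testing with $|\eta|$ gives $\int\mu|\eta|\leq\|\nabla u\|_{L^2}\|\nabla\eta\|_{L^2}$. The last claim follows by density.
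\end{proof}

\subsection{The entropy functional}
For $f\geq0$ of mass $M$, $\phi\in D^1$ and $\psi\in L^2(\R^3)$, the entropy functional is
\[
\K[f,\phi,\psi]=\int_{\R^6}f\Big(H+\frac1\gamma\log f\Big)\dd p\dd x+\frac12\int_{\R^3}\big(|\psi|^2+|\nabla\phi|^2\big)\dd x.
\]
The negative part of the first integrand is integrable by~\eqref{V}. Let $K(M)$ be the infimum of $\K$. The definition of $f_\phi$ gives
\begin{equation}\label{split}
\K[f,\phi,\psi]=\F_M(-\phi)+\frac M\gamma\log M+\frac1\gamma\int f\log\frac f{f_\phi}+\frac12\|\psi\|^2_{L^2},
\end{equation}
where
\[
\F_M(u)=\frac12\int_{\R^3}|\nabla u|^2\dd x-\frac M\gamma\log\Theta(u).
\]
By the Csisz\'ar-Kullback inequality, $\int f\log(f/f_\phi)\geq\|f-f_\phi\|^2_{L^1}/(2M)$. Thus the minimizers of $\K$ are the triples $(f_\phi,\phi,0)$ such that $-\phi$ minimizes $\F_M$. The next lemma contains the existence theorem of~\cite{AC}, in the form that we need.

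\begin{lemma}\label{min}
If $M_n\to M>0$ and $\F_{M_n}(u_n)-\inf\F_{M_n}\to0$, then a subsequence of $u_n$ converges strongly in $D^1$ to a minimizer of $\F_M$. Every minimizer $u$ solves~\eqref{ell} and satisfies, for $\eta\in D^1\cap L^\infty$,
\begin{equation}\label{second}
\int|\nabla\eta|^2-\lambda\int wZ''(u)\eta^2+\frac{\lambda}{\Theta(u)}\Big(\int wZ'(u)\eta\Big)^2\geq0.
\end{equation}
\end{lemma}
\begin{proof}
Since $\Theta$ is bounded above, comparison with $0$ shows that $u_n$ is bounded in $D^1$. Along a subsequence, $u_n\to u$ weakly and a.e., so that $\Theta(u_n)\to\Theta(u)>0$. For all $U\in D^1$,
\[
\F_M(u)\leq\liminf\F_{M_n}(u_n)\leq\limsup\F_{M_n}(u_n)\leq\F_M(U).
\]
Hence $u$ is a minimizer, and the choice $U=u$ gives convergence of the norms. Equation~\eqref{ell} and inequality~\eqref{second} express the first and second variation.
\end{proof}

\section{Uniqueness and non-uniqueness of steady states}

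In this section we show that the number of steady states is governed by the monotonicity of $Z'(s)/s$.

\subsection{The critical temperature}
\begin{lemma}\label{crit}
If $\gamma\leq\gamma_*$, then $Z'(s)/s$ is strictly decreasing on $(0,\infty)$. If $\gamma>\gamma_*$, then $aZ''(a)>Z'(a)$ for some $a>0$. Moreover $4\sqrt e\leq\gamma_*\leq\frac92\sqrt e$.
\end{lemma}
\begin{proof}
By~\eqref{Zder}, $sZ''(s)>Z'(s)$ for some $s>0$ if and only if $\kappa(z)\log(\gamma/z)>1$ for some $z\in(0,\gamma)$. This means that $\kappa(z)>0$ and $\gamma>ze^{1/\kappa(z)}$ for some $z>0$, i.e., that $\gamma>\gamma_*$. For $\gamma\leq\gamma_*$ the function $Z'(s)/s$ is therefore non-increasing. Being analytic and non-constant, it is strictly decreasing.

Since $K_0<K_1$, we have $\kappa(z)<z-2$, whence $\gamma_*\geq\min_{z>2}ze^{1/(z-2)}=4\sqrt e$. Next, the function
\[
\sqrt z\,e^zK_1(z)=\int_0^\infty e^{-r}\sqrt{2r+r^2/z}\dd r
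\]
is decreasing. As $K_1'=-K_0-K_1/z$, this gives $\kappa(z)\geq z-5/2$. The upper bound follows by taking $z=9/2$ in~\eqref{gstar}.
\end{proof}

\subsection{Uniqueness for all masses}
\begin{theorem}\label{unique}
Let $0<\gamma\leq\gamma_*$ and let $V$ satisfy~\eqref{V}. For every $M>0$ there is exactly one steady state $(f_M,\phi_M)$ of mass $M$, and $(f_M,\phi_M,0)$ is the only minimizer of $\K$. If $M_1\leq M_2$, then $\phi_{M_2}\leq\phi_{M_1}<0$.
\end{theorem}
\begin{proof}
Existence follows from Lemma~\ref{min}. For $i=1,2$, let $u_i\in D^1$ solve~\eqref{ell} with constants $M_i,\lambda_i$, and put $\mu_i=\lambda_iwZ'(u_i)$.

{\it Step 1: If $\lambda_1\leq\lambda_2$, then $u_1\leq u_2$.} Let $d=(u_1-u_2)^+$ and $A=\{d>0\}$. Lemma~\ref{potential}, applied with $\eta_\varepsilon=\min(u_2,d/\varepsilon)\in D^1$, gives
\[
\int(\mu_1-\mu_2)\eta_\varepsilon=\frac1\varepsilon\int_{\{d\leq\varepsilon u_2\}}|\nabla d|^2+\int_{\{d>\varepsilon u_2\}}\nabla d\cdot\nabla u_2.
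\]
We drop the first term on the right and let $\varepsilon\to0$. Since $\mu_iu_2\in L^1$, dominated convergence yields
\[
\int_A(\mu_1-\mu_2)u_2\geq\int\nabla d\cdot\nabla u_2=\int_A\mu_2(u_1-u_2).
\]
Therefore
\[
0\leq\int_A(\mu_1u_2-\mu_2u_1)=\int_Awu_1u_2\Big(\lambda_1\frac{Z'(u_1)}{u_1}-\lambda_2\frac{Z'(u_2)}{u_2}\Big).
\]
By Lemma~\ref{crit} the last integrand is strictly negative on the open set $A$. Hence $A$ is empty.

{\it Step 2: The mass determines $\lambda$.} Let $M_1\leq M_2$. If $\lambda_2<\lambda_1$, then Step~1 gives $u_2\leq u_1$. Since $Z$ is increasing, we get $M_2=\gamma\lambda_2\Theta(u_2)<\gamma\lambda_1\Theta(u_1)=M_1$, a contradiction. Thus $\lambda_1\leq\lambda_2$ and $u_1\leq u_2$. If $M_1=M_2$ we may exchange the indices, and so $u_1=u_2$.
\end{proof}

\subsection{Non-uniqueness at low temperature}
Both of our non-uniqueness results rest on the following alternative.

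\begin{lemma}\label{alt}
If $w$ is bounded, then one of the following holds.
\begin{itemize}
\item[(A)] For some $M>0$ there are at least three steady states of mass $M$, two of which minimize $\K$.
\item[(B)] For every $M>0$ the functional $\F_M$ has a unique minimizer $u_M$, and $M\mapsto\|u_M\|_{L^\infty}$ takes every positive value.
\end{itemize}
\end{lemma}
\begin{proof}
By dominated convergence, the map $u\mapsto wZ'(u)/\Theta(u)$ sends weakly convergent sequences in $D^1$ to strongly convergent sequences in $L^1\cap L^2\subset L^{6/5}\subset(D^1)^*$. Hence the coercive functional $\F_M$ is $C^1$ and satisfies the Palais-Smale condition. By the theorem of Pucci and Serrin~\cite{PS}, such a functional has a third critical point whenever it has two distinct local minimizers. So (A) holds unless the minimizer is unique for every $M$.

In that case $M\mapsto u_M$ is continuous in $D^1$ by Lemma~\ref{min}. It is then continuous in $L^\infty$, because $N:L^1\cap L^2\to L^\infty$ is bounded. We have $\Theta(0)\leq\Theta(u_M)\leq C$, so $\lambda$ is comparable to $M$. It follows that $\|u_M\|_{L^\infty}\leq CM$. On the other hand, if $\|u_M\|_{L^\infty}\leq a$, then $a\geq\lambda\,(Nw)(0)\min_{[0,a]}Z'$, which bounds $M$. Thus $\|u_M\|_{L^\infty}\to\infty$ as $M\to\infty$, and (B) follows.
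\end{proof}

\begin{theorem}\label{multi}
\begin{itemize}
\item[(i)] For every $\gamma>\gamma_*$ there is a smooth radial potential $V$, of the form $c_1|x|^2+c_2$ with $c_1>0$ for $|x|\geq2$, for which (A) holds.
\item[(ii)] Let $V\in C^1$ be bounded below, with $e^{-\gamma_0V}\in L^1$ for some $\gamma_0>0$. Then (A) holds for all sufficiently large $\gamma$.
\end{itemize}
\end{theorem}
\begin{proof}
To prove (i), use Lemma~\ref{crit} to fix $a>0$ and $R$ with $1<R<aZ''(a)/Z'(a)$. For $0<\varepsilon<1$, let $\sigma_\varepsilon\geq0$ be smooth, radial and supported in $1\leq|x|\leq1+\varepsilon$, with $\int\sigma_\varepsilon=4\pi$. Define $V$ by
\[
w=e^{-\gamma V}=\sigma_\varepsilon+\rho_\varepsilon,\qquad\rho_\varepsilon(x)=\varepsilon^{5/2}e^{-\varepsilon^2|x|^2}.
\]
By scaling, $\int\rho_\varepsilon\to\infty$ and $\|N\rho_\varepsilon\|_{L^\infty}=O(\sqrt\varepsilon)$ as $\varepsilon\to0$.

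Suppose that (B) holds for every $\varepsilon$. Then there is a minimizer $u_\varepsilon$, for some mass, with $\|u_\varepsilon\|_{L^\infty}=a$. It is radial because it is unique. Let $\lambda_\varepsilon$ be its constant in~\eqref{ell} and put
\[
c_\varepsilon=\frac{\lambda_\varepsilon}{4\pi}\int\sigma_\varepsilon Z'(u_\varepsilon).
\]
By Newton's theorem, the function $N[\lambda_\varepsilon\sigma_\varepsilon Z'(u_\varepsilon)]$ is at most $c_\varepsilon$ everywhere, and at least $c_\varepsilon/(1+\varepsilon)$ for $|x|\leq1+\varepsilon$. Hence
\[
\frac{c_\varepsilon}{1+\varepsilon}\leq u_\varepsilon\leq a\quad\text{for }|x|\leq1+\varepsilon.
\]
As $c_\varepsilon\geq\lambda_\varepsilon\min_{[0,a]}Z'$, the constants $\lambda_\varepsilon$ are bounded, and so $a=\|u_\varepsilon\|_{L^\infty}\leq c_\varepsilon+O(\sqrt\varepsilon)$. We conclude that $c_\varepsilon\to a$, that $u_\varepsilon\to a$ uniformly on the support of $\sigma_\varepsilon$, and that $\lambda_\varepsilon\to a/Z'(a)$.

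Now take $\eta=\min(1,R/|x|)$ in~\eqref{second}. We have $\int|\nabla\eta|^2=4\pi R$, $\Theta(u_\varepsilon)\geq Z(0)\int\rho_\varepsilon\to\infty$, and
\[
\int\rho_\varepsilon\eta^2\leq\int\rho_\varepsilon\eta\leq4\pi R\,(N\rho_\varepsilon)(0)\to0.
\]
The left side of~\eqref{second} thus tends to $4\pi\big(R-aZ''(a)/Z'(a)\big)<0$, a contradiction.

As to (ii), we may assume $\inf V=0$. Then $w\leq1$, and $\ell:=\|w\|_{L^1}^{1/3}$ is bounded for $\gamma\geq\gamma_0$. Splitting the convolution at distance $\ell$ gives $Nw\leq\ell^2$. Suppose that (B) holds, and let $u$ be a minimizer, for some mass $M$, with $\|u\|_{L^\infty}=1/\gamma$. From $Z'\leq\gamma Z$ we get $Z(0)\leq Z(u)\leq eZ(0)$. Equation~\eqref{ell} then gives $-\Delta u\leq eMw/\ell^3$, and so $1/\gamma\leq eM/\ell$. Thus
\begin{equation}\label{dilute}
\ell\leq e\gamma M,\qquad\F_M(u)\geq-\frac M\gamma\log\big(eZ(0)\ell^3\big).
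\end{equation}
Fix a ball $B(x_0,r_0)$ on which $V\leq1/4$. For large $\gamma$ we have $r:=\ell/\gamma^2\leq r_0$. Let $U=\min(1,r/|x-x_0|)$. The second integral in~\eqref{Z} shows that $Z(1)\geq e^{\gamma/2-3}Z(0)$, whence
\[
\Theta(U)\geq r^3e^{\gamma/4-3}Z(0),\qquad\frac12\int|\nabla U|^2=2\pi r\leq2\pi e\frac M\gamma.
\]
Together with~\eqref{dilute} this gives
\[
\F_M(U)-\F_M(u)\leq\frac M\gamma\Big(2\pi e+4+6\log\gamma-\frac\gamma4\Big).
\]
For large $\gamma$ the right side is negative, which contradicts the minimality of $u$.
\end{proof}

\section{Global stability}\label{dynamics}

We now turn to time dependent solutions. In this section $\gamma>0$ is arbitrary and $V$ is only required to satisfy~\eqref{V}.

\subsection{Renormalized solutions}
Put $m=e^\phi$ and $v=p/E$. Then $\Lambda v=m^2p$, the eigenvalues of $\Lambda$ are $m^4/E$ and $m^2E$, and $\nabla_xH=(m^2/E)\nabla\phi+\nabla V$, with $m^2/E\leq m$. Define
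\[
Tb=\partial_tb+\nabla_x\cdot(vb)-\nabla_p\cdot(b\nabla_xH),\qquad W=\Lambda^{1/2}\big(2\nabla_p\sqrt f+\gamma v\sqrt f\big).
\]
Equation~\eqref{fp} reads $Tf=\nabla_p\cdot(\sqrt f\Lambda^{1/2}W)$. Let $\mathcal B$ be the set of functions $\beta\in C^\infty([0,\infty))$ that are constant near infinity. The renormalized form of~\eqref{fp}, in the sense of DiPerna and Lions~\cite{DL1}, is
\begin{equation}\label{ren}
T\beta(f)=\nabla_p\cdot\big(\beta'(f)\sqrt f\Lambda^{1/2}W\big)-f\beta''(f)\,W\cdot\big(W-\gamma\sqrt f\Lambda^{1/2}v\big).
\end{equation}
Note also that
\begin{equation}\label{grad}
\Lambda^{1/2}\nabla_p\beta(f)=\beta'(f)\sqrt f\,\big(W-\gamma\sqrt f\Lambda^{1/2}v\big).
\end{equation}
We call $(f,\phi)$ a \emph{renormalized solution} of mass $M$ if the following conditions hold.
\begin{itemize}
\item[(S1)] The map $t\mapsto(f,\phi,\partial_t\phi)(t)$ is weakly continuous from $[0,\infty)$ to $L^1(\R^6)\times D^1\times L^2(\R^3)$. Moreover $f\geq0$, $\|f(t)\|_{L^1}=M$, and $\phi$ is bounded above.
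\item[(S2)] For a.e.\ $(t,x)$ we have $\sqrt{f}(t,x,\cdot)\in H^1_{\rm loc}(\R^3)$, and $\K(t)=\K[f,\phi,\partial_t\phi](t)$ satisfies
\[
\K(t)+\frac1\gamma\int_0^t\!\!\int_{\R^6}|W|^2\leq\K(0)<\infty\quad\text{for all }t\geq0.
\]
\item[(S3)] Equation~\eqref{wave}, and equation~\eqref{ren} for all $\beta\in\mathcal B$, hold in the sense of distributions.
\end{itemize}

Fix a concave $\tau\in\mathcal B$ with $\tau(s)=s$ on $[0,1]$ and $\tau$ constant on $[2,\infty)$. For $j\in\mathbb N$ put
\[
\beta_j(s)=2^j\tau(2^{-j}s),\qquad\alpha_j(s)=-s\beta_j''(s)\geq0.
\]
The functions $\alpha_j$ are uniformly bounded and supported in $[2^j,2^{j+1}]$, so $\sum_j\alpha_j\leq C$.

If $f\nabla\phi\in L^1_{\rm loc}$, then taking $\beta=\beta_j$ and $j\to\infty$ in~\eqref{ren} gives~\eqref{fp} in distributions. Conversely, every distributional solution of~\eqref{vnfp} with $f\in L^\infty_{\rm loc}$ that satisfies (S1) and (S2) is renormalized, by Lemma~\ref{chain} with $b=f$.

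With $\omega=e^{-\gamma(|p|+V)}\in L^1(\R^6)$ we can write
\begin{equation}\label{Komega}
\K[f,\phi,\psi]=\frac1\gamma\int f\log\frac f\omega+\int f(E-|p|)+\frac12\|\psi\|_{L^2}^2+\frac12\|\nabla\phi\|_{L^2}^2,
\end{equation}
where $0\leq E-|p|\leq m$. A bound on $\K$ therefore bounds $(\phi,\psi)$ in $D^1\times L^2$ and confines $f$ to a set
\[
\mathcal S=\Big\{f\geq0:\ \|f\|_{L^1}=M,\ \int f\log(f/\omega)\leq C\Big\}.
\]
By the criteria of de la Vall\'ee Poussin and Dunford-Pettis, $\mathcal S$ is uniformly integrable, tight, and weakly compact in $L^1$. In particular,
\begin{equation}\label{trunc}
\sup_{f\in\mathcal S}\|f-\beta_j(f)\|_{L^1}\to0\quad\text{as }j\to\infty.
\end{equation}

\subsection{Cauchy problem}
Let $\phi_{\rm hom}$ be the solution of $\Box\phi_{\rm hom}=0$ with data $(\phi_\ini,\psi_\ini)\in D^1\times L^2$.

\begin{theorem}\label{exist}
Let $f_\ini\geq0$ have mass $M>0$ and let $\K[f_\ini,\phi_\ini,\psi_\ini]<\infty$. Assume that $\phi_{\rm hom}$ is bounded above on $[0,\infty)\times\R^3$. Then there is a renormalized solution with $(f,\phi,\partial_t\phi)(0)=(f_\ini,\phi_\ini,\psi_\ini)$.
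\end{theorem}

The proof is given in Appendix~\ref{cauchy}. By the energy identity and Sobolev's inequality, the assumption on $\phi_{\rm hom}$ holds whenever $\nabla\phi_\ini,\psi_\ini\in H^1$.

\subsection{Convergence to steady states}
\begin{theorem}\label{conv}
Let $(f,\phi)$ be any renormalized solution of mass $M>0$.
\begin{itemize}
\item[(i)] Every sequence $t_n\to\infty$ has a subsequence along which
\begin{equation}\label{limit}
\|f(t_n)-\bar f\|_{L^1}\to0,\qquad(\phi,\partial_t\phi)(t_n)\rightharpoonup(\bar\phi,0)\ \text{ in }D^1\times L^2,
\end{equation}
where $(\bar f,\bar\phi)$ is a steady state of mass $M$.
\item[(ii)] If $\gamma\leq\gamma_*$, then, as $t\to\infty$, we have $f(t)\to f_M$ in $L^1(\R^6)$ and $(\phi,\partial_t\phi)(t)\rightharpoonup(\phi_M,0)$ in $D^1\times L^2$. In particular $\phi(t)\to\phi_M$ in $L^q_{\rm loc}$ for $q<6$.
\item[(iii)] If $\gamma\leq\gamma_*$, then for each $\varepsilon>0$ there is $\delta>0$, independent of the solution, such that $\K(0)<K(M)+\delta$ implies
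\[
\sup_{t\geq0}\Big(\|f(t)-f_M\|_{L^1}+\|\nabla(\phi(t)-\phi_M)\|_{L^2}+\|\partial_t\phi(t)\|_{L^2}\Big)\leq\varepsilon.
\]
\end{itemize}
\end{theorem}

Steady states are renormalized solutions. By Theorem~\ref{multi}, the range of $\gamma$ in (ii) and (iii) is therefore optimal.

\begin{proof}
The first four steps establish (i).

{\it Step 1: Limit of the time translates.} Let $I=(-1,1)$ and $(f_n,\phi_n)(t)=(f,\phi)(t_n+t)$. By (S2), $W_n\to0$ in $L^2(I\times\R^6)$. The right side of~\eqref{ren} thus has the form $\nabla_p\cdot R_n+S_n$, with $R_n\to0$ in $L^2_{\rm loc}$ and $S_n\to0$ in $L^1_{\rm loc}$. Proposition~\ref{compact} provides a subsequence and a limit $(\bar f,\bar\phi)$, with $f_n\to\bar f$ in $L^1(I\times\R^6)$. In Steps 1 to 3 the symbols $E,H,T,W$ refer to this limit. It satisfies~\eqref{wave}, $W=0$ and $T\beta_j(\bar f)=0$. From $W=0$ we obtain
\[
\bar f=a(t,x)e^{-\gamma H}
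\]
for some measurable $a\geq0$.

{\it Step 2: $a$ does not depend on $x$.} The function $b=\beta_j(\bar f)$ is bounded and $H\in H^1_{\rm loc}$. Hence
\begin{equation}\label{weak}
\int b\,\big(\partial_t\zeta+\nabla_pH\cdot\nabla_x\zeta-\nabla_xH\cdot\nabla_p\zeta\big)=0
\end{equation}
for all compactly supported $\zeta\in H^1(I\times\R^6)$. Let $B\subset\R^3$ be a ball and $L=1+\sup e^{\bar\phi}+\sup_BV$. Take $\chi\in C^\infty_c(I\times B)$, a non-zero $0\leq\theta\in C_c^\infty((L,\infty))$, and
\[
\zeta=\chi(t,x)\,\theta(H)\,\frac{p_i}{|p|^3}.
\]
This function is admissible, since $1\leq|p|\leq C$ on its support.

Both $b$ and $\nabla_xH$ depend on $p$ only through $|p|$. The term with $\partial_t\zeta$ vanishes because it is odd in $p$. The two terms in which $\nabla_x$ or $\nabla_p$ falls on $\theta(H)$ cancel each other. The term with $\nabla_p(p_i/|p|^3)$ vanishes because this vector has mean zero on spheres. In the remaining term we use polar coordinates and $\mathrm dH=|p|\dd|p|/E$. Then~\eqref{weak} becomes
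\[
\frac{4\pi}3\int_{I\times B}\partial_{x_i}\chi\,\Big(\int\theta(s)\,\beta_j\big(a(t,x)e^{-\gamma s}\big)\dd s\Big)\dd x\dd t=0.
\]
The inner integral is therefore independent of $x\in B$. As $j\to\infty$ it tends to $a\int\theta(s)e^{-\gamma s}\dd s$. Hence $a=a(t)$, and $a(t)>0$ a.e.\ because the mass is $M$.

{\it Step 3: The limit is a steady state.} For a.e.\ $t$ we now have $b=G_t'(H)$ with $G_t$ smooth and Lipschitz, so that
\[
\nabla_x\cdot(b\nabla_pH)-\nabla_p\cdot(b\nabla_xH)=\nabla_x\cdot\nabla_pG_t(H)-\nabla_p\cdot\nabla_xG_t(H)=0.
\]
Thus $\partial_t\beta_j(\bar f)=0$ for all $j$, and $\bar f$ is independent of time. This means that
\[
\log a(t)-\log a(s)=\gamma\big(E(t,x,p)-E(s,x,p)\big)\quad\text{a.e.}
\]
The right side tends to zero as $|p|\to\infty$, so both sides vanish. Hence $\bar\phi$ is independent of time as well, and $(\bar f,\bar\phi)$ is a steady state of mass $M$. The convergence of the field in~\eqref{limit} follows from Proposition~\ref{compact} at $t=0$.

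{\it Step 4: Convergence at the times $t_n$.} For $\beta\in\mathcal B$ and $\zeta\in C^1_c(\R^6)$, let $y_n(t)=\int\beta(f_n(t))\zeta$. By~\eqref{ren}, $y_n'$ is the sum of a bounded sequence in $L^\infty(I)$ and a sequence tending to zero in $L^1(I)$. So the $y_n$ have equicontinuous representatives. They converge to $\int\beta(\bar f)\zeta$ in $L^1(I)$, and hence in $L^\infty(I)$. Since $\beta_j^2\in\mathcal B$ and $\bar f\in C^1$, expanding the square gives
\[
\int_{\R^6}\big(\beta_j(f_n(t))-\beta_j(\bar f)\big)^2\zeta\to0\quad\text{in }L^\infty(I).
\]
By tightness and~\eqref{trunc}, $\operatorname{ess\,sup}_{t\in I}\|f_n(t)-\bar f\|_{L^1}\to0$. As $f_n$ is weakly continuous and the norm is weakly lower semicontinuous, this essential supremum bounds $\|f_n(0)-\bar f\|_{L^1}$. This proves (i).

{\it Step 5: The case $\gamma\leq\gamma_*$.} Statement (ii) follows from (i) and Theorem~\ref{unique}. For (iii), since $\K(t)\leq\K(0)$, it suffices to show that every minimizing sequence $(g_n,\varphi_n,\psi_n)$ of $\K$ converges strongly to $(f_M,\phi_M,0)$. By~\eqref{split}, $\psi_n\to0$ in $L^2$, $g_n-f_{\varphi_n}\to0$ in $L^1$, and $-\varphi_n$ is a minimizing sequence for $\F_M$. Lemma~\ref{min} and Theorem~\ref{unique} give $\varphi_n\to\phi_M$ in $D^1$. Finally $f_{\varphi_n}\to f_M$ in $L^1$ by dominated convergence.
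\end{proof}

\appendix
\section{Compactness and chain rule for fields of finite energy}

In this appendix we prove the two technical tools used for the evolution problem. We start with a variant of the velocity averaging lemmas of~\cite{GLPS,Ge}. Let $y=(t,x)$ and $X(q)=(1,q/\sqrt{1+|q|^2})$.

\begin{lemma}\label{aver}
Let $c_n(y,q)$ be supported in a fixed compact set, with $c_n$ and $\nabla_qc_n$ bounded in $L^2(\R^7)$. Assume that $\nabla_y\cdot\int X\theta c_n\dd q$ is relatively compact in $H^{-1}(\R^4)$ for each $\theta\in C^\infty_c(\R^3)$. Then $c_n$ is relatively compact in $L^2$.
\end{lemma}
\begin{proof}
After extracting a subsequence and subtracting its weak limit, we may assume $c_n\rightharpoonup0$. Let $\hat c_n(\xi,q)$ be the Fourier transform in $y$. Put $U_n=\hat c_n$ for $|\xi|\leq1$, and $U_n=|\xi|^{-1}(X\cdot\xi)\,\hat c_n$ for $|\xi|>1$.

For each $\theta$ we have $\int U_n\theta\dd q\to0$ in $L^2_\xi$. On $|\xi|>1$ this follows from the hypothesis, and on $|\xi|\leq1$ from bounded pointwise convergence. Expand $U_n$ in a Fourier series in $q$ on a large cube. Each coefficient tends to zero in $L^2_\xi$, and the tails are uniformly small because $\nabla_qU_n$ is bounded in $L^2$. Thus $U_n\to0$ in $L^2$.

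For $\xi\neq0$, the set of $q$ in the cube with $|X(q)\cdot\xi|<\delta|\xi|$ has measure at most $C\delta$. On this set we use H\"older's inequality and the embedding $D^1\subset L^6$ in the variable $q$. For $0<\delta<1$ we obtain
\[
\|\hat c_n\|_{L^2}^2\leq\delta^{-2}\|U_n\|^2_{L^2}+C\delta^{2/3}\|\nabla_q\hat c_n\|_{L^2}^2.
\]
It remains to let $n\to\infty$ and then $\delta\to0$.
\end{proof}

From now on $\Omega_n$ is the ball of radius $n$ centered at the origin of $\R^6$. Quantities built from $(f_n,\phi_n)$ carry the index $n$.

\begin{proposition}\label{compact}
Let $I$ be a bounded open interval. Assume the following.
\begin{itemize}
\item[(a)] For $t\in\bar I$, $f_n(t)$ lies in a fixed set $\mathcal S$, $\phi_n\leq C$ and $\|\Box\phi_n(t)\|_{L^1}\leq C$. The maps $t\mapsto(\phi_n,\partial_t\phi_n)(t)\in D^1\times L^2$ are weakly continuous and uniformly bounded.
\item[(b)] $\|W_n\|_{L^2(I\times\Omega_n)}\leq C$.
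\item[(c)] For each $j$, $T_n\beta_j(f_n)=\nabla_p\cdot R_n+\nabla_x\cdot P_n+S_n$ in $I\times\Omega_n$, where $R_n$ is bounded in $L^2_{\rm loc}$, $P_n\to0$ in $L^2_{\rm loc}$, and $S_n$ is bounded in $L^1_{\rm loc}$.
\end{itemize}
Then, along a subsequence, $(\phi_n,\partial_t\phi_n)(t)\rightharpoonup(\phi,\partial_t\phi)(t)$ for every $t\in\bar I$, with a weakly continuous limit. Moreover $(f_n,\phi_n)\to(f,\phi)$ a.e., $f_n\to f$ and $\mu_n\to\mu$ in $L^1$, $1_{\Omega_n}W_n\rightharpoonup W$ in $L^2$, and $T_n\beta(f_n)\to T\beta(f)$ in distributions for all $\beta\in\mathcal B$.
\end{proposition}
\begin{proof}
The claims on $\phi_n$ follow from (a) and the theorems of Arzel\`a-Ascoli and Rellich. In particular $m_n$ is bounded in $L^\infty\cap H^1_{\rm loc}$, and $m_n\to m>0$ a.e.

Fix $j$, let $b_n=\beta_j(f_n)$, and define
\[
c_n(y,q)=m_n^4\,b_n(y,m_nq).
\]
In the variable $q=p/m_n$ the velocity no longer depends on the field, since $(1,v_n)=X(q)$. The sequence $c_n$ is bounded in $L^\infty$. By~\eqref{grad} and $\Lambda_n\geq m_n^4/E_n$, the sequence $m_n^2\nabla_pb_n$ is bounded in $L^2_{\rm loc}$. Since $|\nabla_qc_n|^2\dd q=m_n^7|\nabla_pb_n|^2\dd p$, so is $\nabla_qc_n$.

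We test (c) with $\zeta=\chi(y)\,m_n\,\theta(p/m_n)$, where $\chi$ and $\theta$ are smooth with compact support. The map $(m,p)\mapsto m\theta(p/m)$ has bounded gradient. Thus $\zeta\in H^1\cap L^\infty$ has compact support and is admissible, and
\[
|\zeta|+|\nabla_p\zeta|\leq C|\chi|,\qquad\big|\nabla_y\zeta-m_n\theta(p/m_n)\nabla_y\chi\big|\leq C|\chi||\nabla_ym_n|.
\]
It follows that
\[
\nabla_y\cdot\int X\theta c_n\dd q=\nabla_x\cdot\bar P_n+\bar S_n,
\]
with $\bar P_n\to0$ in $L^2_{\rm loc}$ and $\bar S_n$ bounded in $L^1_{\rm loc}$. The left side is bounded in $W^{-1,\infty}$. By Murat's lemma~\cite{Mu}, a bounded sequence in $W^{-1,\infty}$ that is the sum of a relatively compact sequence in $H^{-1}_{\rm loc}$ and a bounded sequence in $L^1_{\rm loc}$ is relatively compact in $H^{-1}_{\rm loc}$. So Lemma~\ref{aver} applies to $c_n$ multiplied by cut-off functions in $y$ and in $q$.

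Along a subsequence, $c_n(y,\cdot)$ therefore converges in $L^2_{\rm loc}(\R^3)$ for a.e.\ $y$. As $m_n(y)\to m(y)>0$, the same is true of $b_n(y,\cdot)$. By dominated convergence $b_n$ converges in $L^1_{\rm loc}$. Since $j$ is arbitrary, \eqref{trunc} and tightness show that a subsequence of $f_n$ converges in $L^1(I\times\R^6)$ and a.e.

The coefficients $v_n$ and $m_n^2/E_n$ are bounded and converge a.e., while $\nabla\phi_n$ converges weakly in $L^2$. This gives the convergence of $\mu_n$ and of $T_n\beta(f_n)$. Finally,
\[
2\nabla_p\big(m_n^2\sqrt{f_n}\big)+\gamma m_n^2v_n\sqrt{f_n}=m_n^2\Lambda_n^{-1/2}W_n,
\]
where the matrices $m_n^2\Lambda_n^{-1/2}$ are bounded by $\sqrt{E_n}$ and converge a.e. Passing to the limit shows that $\sqrt f(t,x,\cdot)\in H^1_{\rm loc}$ for a.e.\ $(t,x)$, and that every weak limit of $1_{\Omega_n}W_n$ equals $W$.
\end{proof}

In the next lemma $\|\nu\|$ denotes the total variation of a measure, and $\nabla_pb$ is the weak gradient for a.e.\ fixed $(t,x)$.

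\begin{lemma}\label{chain}
Let $\phi\in H^1_{\rm loc}((0,\infty)\times\R^3)$ be bounded above. Let $0\leq b\in L^\infty_{\rm loc}$ satisfy $\Lambda^{1/2}\nabla_pb\in L^2_{\rm loc}$ and
\[
Tb=\nabla_p\cdot(\Lambda^{1/2}R)+S+\nu,
\]
where $R\in L^2_{\rm loc}$, $S\in L^1_{\rm loc}$ and $\nu$ is a finite measure. Then, for $\beta\in\mathcal B$,
\[
T\beta(b)=\nabla_p\cdot\big(\beta'(b)\Lambda^{1/2}R\big)-\beta''(b)R\cdot\Lambda^{1/2}\nabla_pb+\beta'(b)S+\nu',
\]
where $\nu'$ is a measure with $\|\nu'\|\leq\|\beta'\|_{L^\infty}\|\nu\|$.
\end{lemma}
\begin{proof}
Assume first that $\nabla_pb\in L^2_{\rm loc}$, and denote mollification in $(t,x,p)$ by an index $\varepsilon$. Since $|\nabla_yv|\leq|\nabla_y\phi|$ and $|\nabla_pv|\leq C/|p|$, we have $v\in H^1_{\rm loc}$. For such $v$ and $b\in L^\infty_{\rm loc}$, the commutator lemma~\cite[Lemma~II.1]{DL2} states that $\nabla_x\cdot(vb_\varepsilon)-(\nabla_x\cdot(vb))_\varepsilon\to0$ in $L^1_{\rm loc}$. The commutator with the force term also tends to zero in $L^1_{\rm loc}$, because
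\[
\nabla_p\cdot(b\nabla_xH)=\nabla_xH\cdot\nabla_pb+b\,\nabla_x\cdot v
\]
and all four factors on the right are in $L^2_{\rm loc}$. Thus $Tb_\varepsilon-(Tb)_\varepsilon\to0$ in $L^1_{\rm loc}$. The Hamiltonian vector field is divergence free, so $T\beta(b_\varepsilon)=\beta'(b_\varepsilon)Tb_\varepsilon$. Since $\nabla_pb_\varepsilon\to\nabla_pb$ in $L^2_{\rm loc}$, the claim follows as $\varepsilon\to0$, with $\nu'$ a weak limit of $\beta'(b_\varepsilon)\nu_\varepsilon$.

In general, let $\chi_k=\chi(\phi+k)$, where $\chi$ is smooth and non-decreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Multiplying the equation by mollifications of $\chi_k$ and passing to the limit, we find
\[
T(\chi_kb)=\nabla_p\cdot(\Lambda^{1/2}\chi_kR)+\chi_kS+b\,(\partial_t+v\cdot\nabla_x)\chi_k+\nu_k,\qquad\|\nu_k\|\leq\|\nu\|.
\]
Where $\chi_k\neq0$ we have $m\geq e^{-k}$. Hence $\nabla_p(\chi_kb)\in L^2_{\rm loc}$, and the first case applies to $\chi_kb$. As $k\to\infty$, we have $\chi_k\to1$ a.e.\ and $\nabla_y\chi_k\to0$ in $L^2_{\rm loc}$. The lemma follows by dominated convergence and weak compactness of measures.
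\end{proof}

\section{The Cauchy problem for data of finite entropy}\label{cauchy}

In this appendix we prove Theorem~\ref{exist}. The field is mollified twice, as in the collisionless case~\cite{CR}. The kinetic equation is replaced by a uniformly parabolic problem with the same entropy structure. Let $\bar m=\exp(\sup\phi_{\rm hom})$.

\begin{proof}[Proof of Theorem~\ref{exist}]
{\it Step 1: The approximate problem.} Let $\delta_n\geq0$ be an even mollifier in $x$. Let $V_n$ be smooth, with $|V_n-V|+|\nabla(V_n-V)|\leq1/n$ for $|x|\leq n+1$. Let $\chi_n\in C^\infty_c(\Omega_{n+1})$ equal one on $\Omega_n$. We write $\nabla=(\nabla_x,\nabla_p)$ and set
\[
\tilde H_n=E_n+V_n,\qquad h_n=f_ne^{\gamma\tilde H_n},\qquad A_n=\begin{pmatrix}0&-\gamma^{-1}\chi_nI\\ \gamma^{-1}\chi_nI&\Lambda_n\end{pmatrix}+\frac1nI.
\]
For $0\leq t\leq n$, consider the system
\begin{subequations}\label{app}
\begin{align}
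&\partial_tf_n=\nabla\cdot\big(e^{-\gamma\tilde H_n}A_n\nabla h_n\big)\ \text{ in }\Omega_{n+1},\quad A_n\nabla h_n\cdot\mathbf n=0\ \text{ on }\partial\Omega_{n+1},\label{appf}\\
&\Box\tilde\phi_n=-\delta_n*\mu_n,\quad(\tilde\phi_n,\partial_t\tilde\phi_n)(0)=(\phi_\ini,\psi_\ini),\quad\phi_n=\delta_n*\tilde\phi_n.\label{appphi}
\end{align}
\end{subequations}
Here $\mathbf n$ is the outer normal, $f_n$ is extended by zero, and $\mu_n=m_n^2\int f_n/E_n\dd p$.

By truncation, mollification and normalization, choose $0\leq g_n\in C_c^\infty(\Omega_n)$ of mass $M$ with $g_n\to f_\ini$ in $L^1$ and $\int g_n\log(g_n/\omega)\to\int f_\ini\log(f_\ini/\omega)$. Let $G_n$ be the multiple of $1_{\Omega_{n+1}}e^{-\gamma\tilde H_n(0)}$ with mass $M$, and prescribe
\[
f_n(0)=(1-1/n)\,g_n+G_n/n.
\]
Then $h_n(0)$ is smooth, positive, and constant near the boundary. Since $G_n/\omega\leq C$, convexity and~\eqref{Komega} give
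\[
\limsup_{n\to\infty}\int f_n(0)\log h_n(0)\leq\int f_\ini\big(\gamma H|_{\phi=\phi_\ini}+\log f_\ini\big).
\]

To solve~\eqref{app}, fix $n$. Let $\mathcal C$ be the closed convex set of all $0\leq\mu\in C([0,n];L^1(\R^3))$ with $\|\mu(t)\|_{L^1}\leq\bar mM$. Given $\mu\in\mathcal C$, solve~\eqref{appphi} with $\mu$ in place of $\mu_n$. The retarded fundamental solution in three dimensions is non-negative, so $m_n\leq\bar m$. By the energy estimate, $\phi_n$, $\partial_t\phi_n$, $\partial_t^2\phi_n$ and all their $x$-derivatives are bounded uniformly on $\mathcal C$, and depend continuously on $\mu$.

Then~\eqref{appf} is a linear, uniformly parabolic oblique derivative problem for $h_n$, with Lipschitz coefficients and smooth compatible data. By~\cite[Ch.~IV, Thm.~5.3]{LSU} it has a unique solution in the parabolic H\"older class $C^{1+\alpha/2,2+\alpha}$, $0<\alpha<1$, with norm bounded uniformly on $\mathcal C$. The solution is positive by the maximum principle, and $f_n$ has mass $M$. Hence $\mu\mapsto m_n^2\int f_n/E_n\dd p$ is a continuous map of $\mathcal C$ into a compact subset of $\mathcal C$. Schauder's theorem gives a solution of~\eqref{app}.

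{\it Step 2: Uniform estimates.} Put $Y_n=n^{-1/2}\sqrt{f_n}\,\nabla\log h_n$. The antisymmetric part of $A_n$ produces no dissipation, so
\[
\frac{\mathrm d}{\mathrm dt}\,\frac1\gamma\int_{\Omega_{n+1}}f_n\log h_n=-\frac1\gamma\int_{\Omega_{n+1}}\big(|W_n|^2+|Y_n|^2\big)+\int_{\R^3}\mu_n\partial_t\phi_n.
\]
The last term equals $\int(\delta_n*\mu_n)\partial_t\tilde\phi_n$, which is minus the derivative of the energy of $\tilde\phi_n$. Mollification does not increase the energy. Therefore, uniformly in $t\in[0,n]$,
\begin{equation}\label{appK}
\K[f_n,\phi_n,\partial_t\phi_n](t)+\frac1\gamma\int_0^t\!\!\int_{\Omega_{n+1}}\big(|W_n|^2+|Y_n|^2\big)\leq\K[f_\ini,\phi_\ini,\psi_\ini]+o(1).
\end{equation}
In $(0,n)\times\Omega_n$, the classical chain rule gives
\begin{align}
T_n\beta_j(f_n)={}&\nabla_p\cdot\big(\beta_j'(f_n)\sqrt{f_n}\Lambda_n^{1/2}W_n\big)-\gamma\alpha_j(f_n)\sqrt{f_n}\,W_n\cdot\Lambda_n^{1/2}v_n+\pi_{n,j}\nonumber\\
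&+n^{-1/2}\Big[\nabla\cdot\big(\beta_j'(f_n)\sqrt{f_n}\,Y_n\big)-\gamma\alpha_j(f_n)\sqrt{f_n}\,Y_n\cdot\nabla\tilde H_n\Big]\nonumber\\
&+\nabla_p\cdot\big(\beta_j(f_n)\nabla_x(V_n-V)\big),\label{appren}
\end{align}
where $\pi_{n,j}=\alpha_j(f_n)(|W_n|^2+|Y_n|^2)$. By~\eqref{appK},
\begin{equation}\label{sum}
\sum_j\|\pi_{n,j}\|_{L^1((0,n)\times\Omega_n)}\leq C.
\end{equation}

{\it Step 3: Passage to the limit.} By~\eqref{appK} and~\eqref{appren}, Proposition~\ref{compact} applies on every bounded time interval. A diagonal subsequence has a limit $(f,\phi)$, which satisfies~\eqref{wave} and $e^\phi\leq\bar m$.

Let $\zeta\in C^\infty_c(\R^6)$ and $k\geq1$. By~\eqref{sum}, for each $n$ there is $j\in(k,2k]$ with $\|\pi_{n,j}\|_{L^1}\leq C/k$. Using~\eqref{appren} with this $j$, we get for large $n$ and $|t-s|\leq1$
\[
\Big|\int\big(f_n(t)-f_n(s)\big)\zeta\Big|\leq C_{k,\zeta}|t-s|^{1/2}+\|\zeta\|_{L^\infty}\Big(\frac Ck+2\sup_{j>k,\ g\in\mathcal S}\|g-\beta_j(g)\|_{L^1}\Big).
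\]
By~\eqref{trunc}, the functions $t\mapsto\int f_n(t)\zeta$ are equicontinuous. As $\mathcal S$ is weakly compact, $f$ has a weakly continuous representative, and $f_n(t)\rightharpoonup f(t)$ in $L^1$ for every $t$. This gives (S1) and the initial conditions.

For fixed $t$, the second term of~\eqref{Komega} converges, because $E_n-|p|$ is bounded and converges locally in measure. The other terms are weakly lower semicontinuous. Thus~\eqref{appK} yields (S2).

{\it Step 4: The renormalized equation.} We may assume that, for each $j$, $\pi_{n,j}$ converges weakly to a measure $\pi_j$ on $(0,\infty)\times\R^6$. The last two lines of~\eqref{appren} tend to zero in distributions. The remaining terms converge by Proposition~\ref{compact}. Hence~\eqref{ren} holds for $\beta_j$, with the additional term $\nu_j=\pi_j-\alpha_j(f)|W|^2$ on the right. By~\eqref{sum} and Fatou's lemma, $\sum_j\|\nu_j\|<\infty$.

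Let $\beta\in\mathcal B$. For large $j$ we have $\beta\circ\beta_j=\beta$. Lemma~\ref{chain}, applied to $b=\beta_j(f)$, shows that the two sides of~\eqref{ren} differ by a measure of total variation at most $\|\beta'\|_{L^\infty}\|\nu_j\|$. This difference does not depend on $j$, so it is zero. This proves (S3).
\end{proof}

\end{document}
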